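\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal conditions for global solutions]{Optimal Conditions for Global Solutions of Quasilinear One-Dimensional Parabolic Problems with Dynamical Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quasilinear one-dimensional parabolic equations with a fully nonlinear dynamical boundary condition we determine exactly which growth bounds on the data force every bounded classical solution to be global, and exactly which force every classical solution to be global. No sign or monotonicity assumption is imposed on the boundary nonlinearity. Both criteria follow from an explicit gradient estimate that is optimal up to a factor of four in the oscillation of the solution.
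\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study global existence of classical solutions to the quasilinear parabolic equation
\begin{equation}\label{eq}
u_t-a(t,x,u,u_x)u_{xx}=f(t,x,u,u_x)\,,\qquad (t,x)\in (0,T)\times(-\ell,\ell)\,,
\end{equation}
with the dynamical boundary condition
\begin{equation}\label{bc}
u_t=G_\pm(t,u,u_\nu)\,,\qquad t\in(0,T)\,,\quad x=\pm\ell\,,
\end{equation}
and with $u(0,\cdot)=u^0$. Here $u_\nu=\pm u_x$ is the outward derivative at $x=\pm\ell$. The familiar form $u_t\pm b(t,x,u,u_x)u_x=g(t,x,u,u_x)$ corresponds to
\[
G_\pm(t,z,p)=g(t,\pm\ell,z,\pm p)-b(t,\pm\ell,z,\pm p)\,p\,,
\]
and a Dirichlet condition at either end corresponds to a function $G_\pm$ of $t$ alone.

The closest earlier work is that of Gvelesiani, Lippoth, and Walker \cite{GLW}. It continues the study of dynamical boundary conditions by Constantin and Escher \cite{CE} and uses Kruzhkov's doubling of variables \cite{Kru}; see \cite{TT,Ter} for this method under Dirichlet, Neumann, and Robin conditions. In \cite[Theorem 3.1]{GLW} the gradient of a solution with $|u|\le M$ is estimated under the Bernstein--Nagumo condition
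\begin{equation}\label{BN0}
|f(t,x,z,p)|\le a(t,x,z,p)\,\psi(|p|)\,,\qquad \int_K^\infty\frac{\rho\,\rd\rho}{\psi(\rho)}>2M\,,
\end{equation}
where $K$ is a Lipschitz constant for $u^0$, and the sign condition
\begin{equation}\label{sign}
p\,G_\pm(t,z,p)\le 0\,,\qquad |p|\ge K\,.
\end{equation}
Such a solution is shown to be global if, in addition, $b>0$ and $g$ do not depend on the gradient \cite[Corollary 3.5]{GLW}. Condition \eqref{sign} excludes the reactive law $u_t=u_\nu$, for which the one-dimensional heat equation is well posed \cite{BBR,VV}, and even monotone laws such as $u_t+\arctan u_\nu=2$. Without \eqref{sign}, sharp results are known for autonomous models. Indeed, if $f=0$ and $a$, $G_\pm$ depend on the gradient only, then $u_x$ solves a diffusion equation with a nonlinear boundary flux, for which we refer to \cite{Fil,Wal,WW}. This reduction is not available when only the growth of the data is controlled.

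In this paper we allow any dependence of $G_\pm$ on the gradient and replace \eqref{sign} by a growth bound. We fix $K\ge0$ and functions
\begin{equation}\label{H}
\lambda,\psi,\gamma\in C\big([K,\infty),[0,\infty)\big)\,,\qquad \lambda>0\,,\quad \psi+\gamma>0\,,\quad \gamma\ \text{non-decreasing}\,,
\end{equation}
and we consider the problems for which, whenever $|p|=\rho\ge K$,
\begin{equation}\label{S}
\begin{aligned}
a(t,x,z,p)&\ge\lambda(\rho)\,,&\qquad |f(t,x,z,p)|&\le a(t,x,z,p)\,\psi(\rho)\,,\\
G_\pm(t,z,\rho)&\le\gamma(\rho)\,,& G_\pm(t,z,-\rho)&\ge-\gamma(\rho)\,.
\end{aligned}
\end{equation}
On bounded ranges of $z$, all continuous data with $a>0$ satisfy \eqref{S} for some such functions, and \eqref{sign} is the case $\gamma\equiv0$. For $q\ge K$ put
\[
L(p,q):=\int_{\max\{p,K\}}^q\frac{\rd\rho}{\psi(\rho)+\gamma(q)/\lambda(\rho)}\quad\text{if } 0\le p\le q\,,\qquad L(p,q):=0\quad\text{if } p>q\,.
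\]
Note that $\gamma$ is evaluated at the upper limit $q$. We set $E:=0$ on $[0,K]$ and
\begin{equation}\label{E}
E(Q):=\int_0^Q\min\Big\{2\ell\,,\,\max_{K\le q\le Q}L(p,q)\Big\}\,\rd p\,,\qquad Q\ge K\,.
\end{equation}

Global existence in the class \eqref{S} is governed by this one function. We first show in Theorem~\ref{T:loc} that \eqref{eq}, \eqref{bc} is locally well posed without any parabolicity condition on the boundary, and that a solution persists as long as $u$ and $u_x$ stay bounded. In Theorem~\ref{T:up} we prove, for $|u^0_x|\le K$, the estimate
\[
E\big(\sup|u_x|\big)\le\osc u\,.
\]
Theorem~\ref{T:low} and Corollary~\ref{C:four} give the reverse inequality, with a factor $4$, for the extremal problems of the class. Our two main results follow. By Theorem~\ref{T:bdd}, \emph{all bounded solutions of all problems in the class are global if and only if}
\begin{equation}\label{crit1}
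E(\infty):=\lim_{Q\to\infty}E(Q)=\infty\,.
\end{equation}
By Theorem~\ref{T:all}, under the usual linear growth restriction in $u$ at small gradients, \emph{all solutions of all problems in the class are global if and only if}
\begin{equation}\label{crit2}
\Theta:=\int_K^\infty\frac{\rd E(q)}{1+\gamma(q)}=\infty\,.
\end{equation}
In the ``only if'' parts we take $\lambda,\psi,\gamma$ of class $C^2$, since the counterexamples are built from them. One might expect \eqref{crit1} to be the combined Bernstein--Nagumo condition
\begin{equation}\label{BN}
\int^\infty\frac{\rho\,\rd\rho}{\psi(\rho)+\gamma(\rho)/\lambda(\rho)}=\infty\,.
\end{equation}
This is true if, for instance, $\gamma$ is doubling, but false in general (Corollary~\ref{C:BN}). For uniformly parabolic equations it shows that the boundary law may grow quadratically in the gradient, with either sign.

The barriers in our proofs are assembled from vertically translating solutions, one for each boundary slope $q$, moving with speed $\gamma(q)$. Single translating solutions were combined with the doubling of variables by Andrews and Clutterbuck \cite{AC} for $u_t=a(u_x)u_{xx}$. Passing to the envelope of their slopes is related to the method of stationary states in blow-up theory \cite{SGKM}. The additional difficulty here is that the speed of the boundary value is controlled only by the gradient that is to be estimated. We overcome it by letting the value of the solution, rather than time, select the barrier.

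%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\Om_\tau:=(0,\tau)\times(-\ell,\ell)$. The notation for H\"older norms is explained in the Appendix. In one dimension the right-hand side of \eqref{bc} is of lower order, so the relevant linear problem is
\begin{equation}\label{lin}
u_t-A(t,x)u_{xx}=F(t,x)\ \text{ in }\Om_\tau\,,\qquad u_t(t,\pm\ell)=H_\pm(t)\,,\qquad u(0,\cdot)=u^0\,.
\end{equation}

\begin{proposition}[{\cite[Chapter IV, Theorem 5.2]{LSU}}]\label{P:lin}
Let $\beta\in(0,1)$ and $A\in\mC^{\frac\beta2,\beta}(\Om_T)$ with $\inf A>0$. Let $\tau\in(0,T]$, $F\in\mC^{\frac\beta2,\beta}(\Om_\tau)$, $H_\pm\in C^{\frac\beta2}([0,\tau])$, and $u^0\in C^{2+\beta}([-\ell,\ell])$ satisfy $H_\pm(0)=(Au^0_{xx}+F)(0,\pm\ell)$. Then \eqref{lin} has a unique solution $u\in\mC^{1+\frac\beta2,2+\beta}(\Om_\tau)$, and
\[
|u|^{(2+\beta)}_{\Om_\tau}\le c\,\Big(|F|^{(\beta)}_{\Om_\tau}+|H_+|^{(\beta/2)}_{[0,\tau]}+|H_-|^{(\beta/2)}_{[0,\tau]}+|u^0|^{(2+\beta)}_{[-\ell,\ell]}\Big)
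\]
with $c=c(A,\beta,\ell,T)$.
\end{proposition}

This is the Schauder theorem for the Dirichlet data $u^0(\pm\ell)+\int_0^tH_\pm$. The constant does not depend on $\tau$ because $F$ and $H_\pm$ can be extended constantly in time to $[0,T]$.

Fix $\alpha\in(0,1)$. We call the data of \eqref{eq}, \eqref{bc} \emph{admissible} if
\[
a,f\in C^2([0,T]\times[-\ell,\ell]\times\R^2)\,,\qquad a>0\,,\qquad G_\pm\in C^2([0,T]\times\R^2)\,,
\]
and if $u^0\in C^{2+\alpha}([-\ell,\ell])$ satisfies the compatibility condition
\begin{equation}\label{comp}
G_\pm(0,u^0,\pm u^0_x)=a(0,x,u^0,u^0_x)u^0_{xx}+f(0,x,u^0,u^0_x)\quad\text{at } x=\pm\ell\,.
\end{equation}

\begin{theorem}\label{T:loc}
For admissible data, problem \eqref{eq}, \eqref{bc} with $u(0,\cdot)=u^0$ has a unique maximal solution $u$, defined on an interval $[0,\tau_\infty)\subset[0,T]$, with $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_\tau)$ for all $\tau<\tau_\infty$. If $u$ and $u_x$ are bounded on $\Om_{\tau_\infty}$, then $u$ is global, that is, $\tau_\infty=T$ and $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_T)$.
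\end{theorem}

\begin{proof}
We use a contraction argument as in \cite[Theorem 2.2]{GLW}, but based on \eqref{lin}. Let $\tau\le\min\{1,T\}$ and $\|\cdot\|:=|\cdot|^{(2+\alpha)}_{\Om_\tau}$. If $w(0,\cdot)=0$, then each of the quantities
\[
|w|_{\Om_\tau}\,,\quad |w_x|_{\Om_\tau}\,,\quad |w_{xx}|_{\Om_\tau}\,,\quad \la w\ra^{(\alpha/2)}_t\,,\quad \la w_x\ra^{(\alpha/2)}_t
\]
is at most $\tau^{\alpha/2}\|w\|$. Hence
\begin{equation}\label{small}
|w|^{(\alpha)}_{\Om_\tau}+|w_x|^{(\alpha)}_{\Om_\tau}\le c(\ell)\,\tau^{\alpha/2}\|w\|\,.
\end{equation}
Write $a[u]:=a(\cdot,\cdot,u,u_x)$, and similarly $f[u]$ and $G_\pm[u]$. For $u$ in the complete metric space $\mathcal V:=\{u\,;\,u(0,\cdot)=u^0,\ \|u\|\le N\}$, let $\Phi(u)$ be the solution of \eqref{lin} with
\[
A=a[u^0]\,,\qquad F=\big(a[u]-a[u^0]\big)u_{xx}+f[u]\,,\qquad H_\pm=G_\pm[u]\,.
\]
It exists by \eqref{comp}. Composition with a $C^2$-function is Lipschitz continuous on bounded sets of H\"older continuous functions. So \eqref{small} gives, for $u,v\in\mathcal V$,
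\[
|a[u]-a[v]|^{(\alpha)}_{\Om_\tau}+|f[u]-f[v]|^{(\alpha)}_{\Om_\tau}+|G_\pm[u]-G_\pm[v]|^{(\alpha/2)}_{[0,\tau]}\le c(N)\,\tau^{\alpha/2}\|u-v\|\,.
\]
We have $\|\Phi(u^0)\|\le N_0$ with $N_0$ independent of $\tau$, and we take any $N\ge2N_0+\|u^0\|$. The difference of the right-hand sides $F$ belonging to $u$ and $v$ is
\[
\big(a[u]-a[u^0]\big)(u-v)_{xx}+\big(a[u]-a[v]\big)v_{xx}+f[u]-f[v]\,.
\]
Thus Proposition~\ref{P:lin} yields $\|\Phi(u)-\Phi(v)\|\le\frac12\|u-v\|$ for small $\tau$, and then $\|\Phi(u)\|\le N_0+\frac12(N+\|u^0\|)\le N$. This gives a local solution. It is unique since $N$ may be taken arbitrarily large, and it extends to a maximal one.

Now let $u$ and $u_x$ be bounded on $\Om_{\tau_\infty}$. Then $a[u]$, $1/a[u]$, $f[u]$, and, by \eqref{bc}, $u_t(\cdot,\pm\ell)$ are bounded. Let $r(t,\cdot)$ be the affine function that agrees with $u(t,\cdot)$ at $\pm\ell$. Then $w:=u-r$ vanishes at $\pm\ell$ and solves $w_t=Aw_{xx}+F$, where now $A:=a[u]$ and $F:=f[u]-r_t$ is bounded. Extend $w$ and $F$ oddly and $A$ evenly across $x=\pm\ell$. The extended $w_x$ is continuous and is a bounded weak solution of $v_t=(Av_x+F)_x$ in $(0,\tau)\times(-3\ell,3\ell)$ for each $\tau<\tau_\infty$. Proposition~\ref{P:DG} and the regularity of $u$ near $t=0$ give $u_x\in\mC^{\frac\delta2,\delta}(\Om_{\tau_\infty})$ for some $\delta\in(0,\alpha]$. The same holds for $u$, since $u(t,x)=u(t,-\ell)+\int_{-\ell}^xu_x(t,y)\,\rd y$. Hence, with $\beta=\delta$,
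\begin{equation}\label{boot}
a[u],\,f[u]\in\mC^{\frac\beta2,\beta}(\Om_{\tau_\infty})\,,\qquad G_\pm[u]\in C^{\frac\beta2}([0,\tau_\infty])\,,
\end{equation}
and Proposition~\ref{P:lin} shows that $u\in\mC^{1+\frac\delta2,2+\delta}(\Om_{\tau_\infty})$. This implies \eqref{boot} with $\beta=\alpha$, and therefore $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_{\tau_\infty})$. The function $u(\tau_\infty,\cdot)$ satisfies the compatibility condition at time $\tau_\infty$. If $\tau_\infty<T$, the solution could be continued, contrary to its maximality.
\end{proof}

In combination with \cite[Theorem 3.1]{GLW}, this already extends \cite[Corollary 3.5]{GLW} to gradient-dependent $b$ and $g$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Priori Estimates and Global Solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section we assume \eqref{H} and $a>0$. By a \emph{classical solution} on $\Om_\tau$ we mean a function $u\in C^{1,2}(\Om_\tau)$ with $u,u_x\in C(\overline\Om_\tau)$ such that $u(\cdot,\pm\ell)$ is differentiable on $(0,\tau)$, $u(0,\cdot)=u^0$, and \eqref{eq}, \eqref{bc} hold pointwise. The a priori estimates require no regularity of $a$, $f$, or $G_\pm$.

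We begin with some properties of $E$. The function $L$ is continuous. Thus $E$ is continuous, and it is strictly increasing on $[K,\infty)$. For $q\ge K$ let $v_q:[0,L(K,q))\to(K,q]$ be the inverse of $L(\cdot,q)$, so that
\begin{equation}\label{vq}
v_q'=-\psi(v_q)-\frac{\gamma(q)}{\lambda(v_q)}\,,\qquad v_q(0)=q\qquad(q>K)\,,
\end{equation}
and put $v_q:=0$ on $[L(K,q),\infty)$. Where it is positive, $v_q(\xi)$ is the slope, at distance $\xi$ from the boundary, of a solution of $u_t=\lambda(u_x)(u_{xx}-\psi(u_x))$ that moves upwards with speed $\gamma(q)$. For $p,\xi\ge0$ we have $v_q(\xi)>p$ if and only if $\xi<L(p,q)$. By Fubini's theorem,
\begin{equation}\label{env}
E(Q)=\int_0^{2\ell}V_Q(\xi)\,\rd\xi\,,\qquad V_Q:=\sup_{K\le q\le Q}v_q\,.
\end{equation}
Fubini's theorem also gives, with $\sup\emptyset:=K$,
\begin{equation}\label{cake}
\Theta=\int_0^1E\Big(\sup\big\{q\ge K\,;\,1+\gamma(q)<1/r\big\}\Big)\,\rd r\le E(\infty)\,.
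\end{equation}
Finally, let $E_1$ and $\Theta_1$ be formed with some $K_1\ge K$ in place of $K$. This leaves the integrand in \eqref{E} unchanged for $p\ge K_1$ and does not increase it for $p<K_1$. Together with \eqref{cake} we obtain
\begin{equation}\label{K1}
E-2\ell K_1\le E_1\le E\,,\qquad \Theta-2\ell K_1\le\Theta_1\le\Theta\,.
\end{equation}
In particular, \eqref{crit1} and \eqref{crit2} do not depend on $K$.

\subsection{{\it A priori} estimates on the gradient}

\subsubsection{\textbf{The estimate from above}}

The following theorem is the core of the paper.

\begin{theorem}\label{T:up}
Let $u$ be a classical solution to \eqref{eq}, \eqref{bc} on $\Om_\tau$, and let \eqref{S} hold for all $z$ in the range of $u$. If $|u^0_x|\le K$, then
\begin{equation}\label{up}
E\big(|u_x|_{\Om_\tau}\big)\le\osc_{\Om_\tau}u\,.
\end{equation}
For arbitrary $u^0$ the same holds with $2\ell\,|u_x^0|_{[-\ell,\ell]}$ added on the right-hand side.
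\end{theorem}

\begin{proof}
The second assertion follows from the first and \eqref{K1}. So let $|u_x^0|\le K$. After translations we may assume that $x$ ranges over $[0,R]$ with $R:=2\ell$, and that $0\le u\le\omega:=\osc u$. The hypotheses are invariant under $u\mapsto\omega-u$ and under $x\mapsto R-x$. As $E$ is continuous, it suffices to prove that $-u_x\ge Q$ can hold only with equality whenever $E(Q)>\omega$. Fix such a $Q$.

\smallskip
{\bf Step 1: The barriers.} Take $\ve>0$ and a partition $K=q_0<q_1<\dots<q_n=Q$. For $1\le k\le n$ put
\[
\psi_\ve:=\psi+\ve\,,\qquad\Gamma_k:=\gamma(q_k+\ve)\,,\qquad\Psi_k:=\psi_\ve+\frac{\Gamma_k}\lambda\,,\qquad L_k(p):=\int_{\max\{p,K\}}^{q_k}\frac{\rd\rho}{\Psi_k(\rho)}\,,
\]
with $L_k(p):=0$ for $p>q_k$, and let $l_k:=L_k(K)$. Let $w_k:[0,l_k)\to(K,q_k]$ be the inverse of $L_k$, so that $w_k'=-\Psi_k(w_k)$, and extend it by zero to $[0,\infty)$. Define
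\[
\bar w_k:=\max\{w_1,\dots,w_k\}\,,\qquad W_k(y):=\int_y^R\bar w_k(\xi)\,\rd\xi\,,\qquad s_k:=W_k(0)\,,
\]
as well as $\bar w_0:=0$, $W_0:=0$, $s_0:=0$. As in \eqref{env},
\[
s_n=\int_0^Q\min\big\{R,\max_kL_k(p)\big\}\,\rd p\,.
\]
By uniform continuity this tends to $E(Q)$ as $\ve$ and the mesh of the partition tend to zero. We fix them such that $s_n>\omega$.

The functions $w_k$ cross at most once, in the following sense:
\begin{equation}\label{cross}
w_k(y')>\bar w_{k-1}(y')\qquad\Longrightarrow\qquad y'<l_k\ \text{ and }\ \bar w_k=w_k\ \text{ on }[0,y']\,.
\end{equation}
Indeed, $y'<l_k$ because $w_k(y')>0$. Let $j<k$ and $y\le y'$, and put $p':=w_k(y')\le p:=w_k(y)$. If $p>q_j$, then clearly $w_j(y)\le p$. Otherwise we use that $w_j(y')\le p'$ means $L_j(p')\le y'=L_k(p')$. Since $\Psi_j\le\Psi_k$, we get
\[
L_j(p)=L_j(p')-\int_{p'}^p\frac{\rd\rho}{\Psi_j}\le L_k(p')-\int_{p'}^p\frac{\rd\rho}{\Psi_k}=y\,,
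\]
and again $w_j(y)\le p$. This proves \eqref{cross}.

Next let $\kappa:=\int_K^Q\rd\rho/\psi_\ve(\rho)$, so that $\kappa\ge l_k$ for all $k$. Define $\phi,h\in C^2([0,\kappa])$ by
\[
\phi(0)=0\,,\qquad\int_K^{\phi'(\xi)}\frac{\rd\rho}{\psi_\ve(\rho)}=\xi\,,\qquad h(\xi):=\phi(\kappa)-\phi(\kappa-\xi)\,,
\]
and put $\phi:=\phi(\kappa)$ on $(\kappa,\infty)$. On $[0,\kappa]$ we have $\phi''=\psi_\ve(\phi')$, $h''=-\psi_\ve(h')$, and $\phi',h'\ge K$; moreover $h'(0)=Q$. If $0\le\xi<l_k$ and $p=w_k(\xi)$, then
\[
l_k-\xi=\int_K^p\frac{\rd\rho}{\Psi_k}\le\int_K^p\frac{\rd\rho}{\psi_\ve}\,,\qquad \xi=\int_p^{q_k}\frac{\rd\rho}{\Psi_k}\le\int_p^Q\frac{\rd\rho}{\psi_\ve}\,.
\]
That is, $\phi'(l_k-\xi)\le w_k(\xi)\le h'(\xi)$. As $w_k$ is non-increasing, it follows that
\begin{align}
\phi(y)&\le\int_{l_k-y}^{l_k}w_k\,\rd\xi\le\int_0^yw_k\,\rd\xi\,,&&0\le y\le l_k\,,\label{phi}\\
h(y)&\ge\int_0^y\bar w_n\,\rd\xi\,,&&0\le y\le\kappa\,.\label{h}
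\end{align}
Since $\bar w_n$ vanishes on $[\kappa,\infty)$, we have in particular $h(\kappa)\ge s_n>\omega$.

\smallskip
{\bf Step 2: A conditional two-point estimate.} For $0\le x\le y\le R$ put
\[
Z_k(t,x,y):=W_k(y)-u(t,y)-\big(s_k-u(t,x)-\phi(x)\big)_+\,.
\]
Let $t_1<\tau$ and suppose that for all $t\in[0,t_1]$
\begin{equation}\label{cond}
u(t,0)\le s_k\quad\Longrightarrow\quad-u_x(t,0)<q_k+\ve\qquad(1\le k\le n)\,.
\end{equation}
We claim that $Z_k\le0$ for $t\le t_1$ and $0\le k\le n$.

Clearly $Z_0\le-u(t,y)\le0$. Let $Z_{k-1}\le0$, and assume that, for some $\delta>0$, the function $Z_k-\delta t$ has a positive maximum over $t\le t_1$, attained at $(t_0,x_0,y_0)$. We may choose $x_0$ to be a maximum point of $u(t_0,\cdot)+\phi$ on $[0,y_0]$. Since $s_k\ge s_{k-1}$, we have $Z_k-Z_{k-1}\le W_k(y)-W_{k-1}(y)$, and so $W_k(y_0)>W_{k-1}(y_0)$. Hence $w_k(y')>\bar w_{k-1}(y')$ for some $y'\in(y_0,R)$. By \eqref{cross}, $y'<l_k$ and $W_k'=-w_k$ on $[0,y']$. Now \eqref{phi} and $\phi'\ge K$ give
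\begin{align*}
0<Z_k(t_0,x_0,y_0)&\le u(t_0,x_0)-u(t_0,y_0)+\phi(x_0)-\int_0^{y_0}w_k\,\rd\xi\\
&\le u(t_0,x_0)-u(t_0,y_0)-K(y_0-x_0)\,.
\end{align*}
Therefore $x_0<y_0$ and $t_0>0$.

It follows that $y_0$ is an interior local maximum point of $W_k-u(t_0,\cdot)$. With $\rho:=w_k(y_0)>K$ we thus have $u_x=-\rho$ and $u_{xx}\ge\Psi_k(\rho)$ at $(t_0,y_0)$, and \eqref{S} yields
\begin{equation}\label{aty}
u_t(t_0,y_0)\ge a\,\big(u_{xx}-\psi(\rho)\big)\ge\frac{a\,\Gamma_k}{\lambda(\rho)}\ge\Gamma_k\,.
\end{equation}
For $\sigma(t):=u(t,x_0)+\phi(x_0)$ we next show that
\begin{equation}\label{atx}
\sigma(t_0)\le s_k\qquad\Longrightarrow\qquad\sigma'(t_0)\le\Gamma_k\,.
\end{equation}
If $x_0>0$, then $-u_x=\phi'(x_0)\ge K$ and $u_{xx}\le-\psi_\ve(|u_x|)$ at $(t_0,x_0)$, so $\sigma'(t_0)\le0$ by \eqref{S}. If $x_0=0$, then $u_\nu=-u_x(t_0,0)\ge\phi'(0)=K$. Moreover $u(t_0,0)=\sigma(t_0)\le s_k$, so $u_\nu<q_k+\ve$ by \eqref{cond}. The boundary condition gives $\sigma'(t_0)\le\gamma(u_\nu)\le\Gamma_k$. This proves \eqref{atx}.

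The left derivative of $-(s_k-\sigma)_+$ at $t_0$ equals $\sigma'(t_0)$, $(\sigma'(t_0))_+$, or $0$, according to whether $\sigma(t_0)$ is less than, equal to, or greater than $s_k$. By \eqref{atx} it is at most $\Gamma_k$ in all three cases. In view of \eqref{aty}, the left time derivative of $Z_k-\delta t$ at $(t_0,x_0,y_0)$ is at most $-\delta$. This is impossible at a maximum point, and the claim follows.

\smallskip
{\bf Step 3: Removal of \eqref{cond}.} If $Z_k(t,0,\cdot)\le0$ and $u(t,0)\le s_k$, then
\begin{equation}\label{bdry}
u(t,0)-u(t,y)\le\int_0^y\bar w_k\,\rd\xi\le q_k\,y\,,\qquad0\le y\le R\,,
\end{equation}
and hence $-u_x(t,0)\le q_k$. The set of $t\in[0,\tau)$ at which \eqref{cond} fails is relatively closed and does not contain $0$. If it is not empty, it has a smallest element $t^*>0$. By Step 2 and continuity, $Z_k(t^*,\cdot,\cdot)\le0$ for all $k$. Then \eqref{bdry} shows that \eqref{cond} holds at $t^*$, a contradiction. So \eqref{cond} holds on $[0,\tau)$. Since $u\le\omega<s_n$, we obtain \eqref{bdry} with $k=n$ for all $t<\tau$. The same applies to $\omega-u(t,R-x)$. By \eqref{h} we conclude that, for $0\le\xi\le\min\{\kappa,R\}$,
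\begin{equation}\label{ends}
u(t,0)-u(t,\xi)\le h(\xi)\,,\qquad u(t,R-\xi)-u(t,R)\le h(\xi)\,.
\end{equation}

\smallskip
{\bf Step 4: The interior.} This step is Kruzhkov's argument. For $\delta>0$ and $t_1<\tau$ consider
\[
u(t,x)-u(t,y)-h(y-x)-\delta t\,,\qquad 0\le t\le t_1\,,\quad0\le x\le y\le R\,,\quad y-x\le\kappa\,.
\]
This function is non-positive for $t=0$, for $x=y$, for $y-x=\kappa$, and, by \eqref{ends}, for $x=0$ and for $y=R$. At a positive maximum we would therefore have, with $\rho:=h'(y-x)\ge K$,
\[
u_x(t,x)=u_x(t,y)=-\rho\,,\qquad u_{xx}(t,x)\le-\psi_\ve(\rho)\,,\qquad u_{xx}(t,y)\ge\psi_\ve(\rho)\,.
\]
Then $u_t(t,x)\le0\le u_t(t,y)$ by \eqref{S}, whereas maximality requires $u_t(t,x)-u_t(t,y)\ge\delta$. Letting $\delta\to0$ we obtain $u(t,x)-u(t,y)\le h(y-x)$, and hence $-u_x\le h'(0)=Q$.
\end{proof}

\begin{remark}
If $\gamma\equiv0$ and $\int_K^Q\rd\rho/\psi(\rho)\le2\ell$, then $E(Q)=\int_K^Q\rho\,\rd\rho/\psi(\rho)$. Under \eqref{BN0}, \eqref{sign} with $K\ge M/\ell$, estimate \eqref{up} thus reproduces the bound of \cite[Theorem 3.1]{GLW} with the same constant.
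\end{remark}

\subsubsection{\textbf{The estimate from below}}

Reversing the inequalities in \eqref{S} for positive slopes reverses \eqref{up}, up to a factor $4$.

\begin{theorem}\label{T:low}
Let $\gamma(K)>0$. Suppose that $G_-\le0\le G_+$ everywhere and that, for $p\ge K$,
\[
a(t,x,z,p)\le\lambda(p)\,,\qquad f(t,x,z,p)\le-a(t,x,z,p)\,\psi(p)\,,\qquad G_+(t,z,p)\ge\gamma(p)\,.
\]
Let $u$ be a classical solution on $\Om_\tau$ with $u_x^0\ge K$, and put $P(t):=u_x(t,\ell)$. Then, for $t<\tau$ and $|x|\le\ell$, we have $P(t)\ge K$ and
\begin{equation}\label{low}
u(t,x)\le u^0(\ell)+4E\big(P(t)\big)\,,\qquad t\le4\int_K^{P(t)}\frac{\rd E(q)}{\gamma(q)}\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $U(t,y):=u(t,\ell-y)-u^0(\ell)$ for $0\le y\le2\ell$, and $s(t):=U(t,0)$. Then $s(0)=0$, $s'\ge0$, and $U_t(t,2\ell)\le0$. For $\delta>0$ the function $U-s+Ky-\delta t$ is non-positive for $t=0$ and for $y=0$. At a positive maximum over $t\le t_1<\tau$ we would have $U_t\ge\delta$. This is impossible at $y=2\ell$. It is also impossible in the interior, where $u_x=K$ and $u_{xx}\le0$. Hence
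\begin{equation}\label{k0}
U(t,y)\le s(t)-Ky\,,
\end{equation}
which gives $P\ge K$ and $s'\ge\gamma(K)>0$.

Let $Q>K$ and $\theta\in(0,1)$, and choose $K=q_0<\dots<q_n=Q$ with $\gamma(q_{k-1})\ge\theta\gamma(q_k)$. The number $\hat v_q(\xi):=\max\{K,v_q(\xi)\}$ is the unique $p\in[K,q]$ with $L(p,q)=\min\{\xi,L(K,q)\}$, so it depends continuously on $(q,\xi)$. Put
\[
h_k(y):=\int_0^y\max_{K\le q\le q_k}\hat v_q\Big(\frac{\theta\xi}2\Big)\,\rd\xi\,,\qquad s_k:=\frac4\theta\,E(q_k)\,.
\]
Then $h_k\in C^1$, $h_k'(0)=q_k$, $h_0(y)=Ky$, and by \eqref{env}
\begin{equation}\label{incr}
h_k(y)-h_{k-1}(y)\le\frac2\theta\int_0^{2\ell}\big(V_{q_k}-V_{q_{k-1}}\big)\,\rd\xi=\frac{s_k-s_{k-1}}2\,,\qquad0\le y\le2\ell\,.
\end{equation}
We claim that, for $0\le k\le n$,
\begin{equation}\label{ind}
s(t)\ge s_k\qquad\Longrightarrow\qquad U(t,\cdot)\le s(t)-h_k\,,\quad\text{and hence } P(t)\ge q_k\,.
\end{equation}
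For $k=0$ this is \eqref{k0}. Assume it for $k-1$. The boundary condition then gives
\begin{equation}\label{speed}
s'(t)\ge\gamma(q_{k-1})\ge\theta\gamma(q_k)\qquad\text{whenever } s(t)\ge s_{k-1}\,.
\end{equation}
Let $s(t_1)\ge s_k$, and let $t'\in[0,t_1)$ be the time with $s(t')=s_{k-1}$. On $[t',t_1]\times[0,2\ell]$ consider
\[
Y(t,y):=U(t,y)-s(t)+h_k(y)-\tfrac12\big(s_k-s(t)\big)_+-\delta(t-t')\,.
\]
We have $Y\le0$ for $y=0$ and, by \eqref{incr} and the induction hypothesis, for $t=t'$. Suppose that $Y$ has a positive maximum at $(t_0,y_0)$. Its left time derivative is non-negative there, so
\begin{equation}\label{fast}
U_t(t_0,y_0)\ge\tfrac12s'(t_0)+\delta>\tfrac\theta2\gamma(q_k)\,.
\end{equation}
In particular $y_0<2\ell$. Choose $q\in[K,q_k]$ with $\rho:=h_k'(y_0)=\hat v_q(\theta y_0/2)$. Then $u_x=-U_y=\rho\ge K$ at the maximum point. The function
\[
y\longmapsto U(t_0,y)+\int_{y_0}^y\hat v_q\Big(\frac{\theta\xi}2\Big)\,\rd\xi\,,\qquad y\ge y_0\,,
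\]
is maximal at $y_0$ and has derivative zero there. Its second derivative from the right at $y_0$ is therefore non-positive. The right derivative of $\hat v_q$ is either zero or given by \eqref{vq}. Thus
\begin{equation}\label{second}
U_{yy}(t_0,y_0)\le\frac\theta2\Big(\psi(\rho)+\frac{\gamma(q_k)}{\lambda(\rho)}\Big)\,.
\end{equation}
Consequently $U_t\le a\,(U_{yy}-\psi(\rho))\le\frac\theta2\gamma(q_k)$, contrary to \eqref{fast}. Hence $Y\le0$, and $\delta\to0$ gives \eqref{ind}.

Now fix $t<\tau$ and take $Q>P(t)$. Then $s(t)<s_n=4E(Q)/\theta$ by \eqref{ind}, and \eqref{speed} yields
\[
t\le\sum_{k=1}^n\frac{s_k-s_{k-1}}{\theta\gamma(q_k)}\le\frac4{\theta^2}\int_K^Q\frac{\rd E(q)}{\gamma(q)}\,.
\]
Letting $\theta\nearrow1$ and $Q\searrow P(t)$ and recalling \eqref{k0}, we obtain \eqref{low}.
\end{proof}

In the examples below, $a$, $f$, and $G_\pm$ depend on $p$ only. Then \eqref{comp} merely prescribes $u^0_{xx}(\pm\ell)$ in terms of $u_x^0(\pm\ell)$, so there are compatible smooth $u^0$ whose slopes lie in any given open interval. We also note that
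\begin{equation}\label{minp}
f(0)=0\,,\quad G_\pm\ge0\qquad\Longrightarrow\qquad u\ge\min u^0\,,
\end{equation}
because $u+\delta t$ cannot attain a minimum at a positive time.

\begin{corollary}\label{C:four}
Let $\lambda,\psi,\gamma\in C^2$, and let $K$, $\psi(K)$, $\gamma(K)$ be positive. For each $\ve>0$ there are time-independent admissible data with \eqref{S} and $|u_x^0|\le K$ whose solution, continued as far as possible in $t\ge0$, has unbounded gradient and satisfies
\[
E\big(|u_x|_{\Om_\tau}\big)\le\osc_{\Om_\tau}u\le4E\big(|u_x|_{\Om_\tau}\big)+\ve
\]
as long as it exists.
\end{corollary}

\begin{proof}
Let $0<\eta\le K$. Extend $\gamma$ to a positive function $G_+\in C^2(\R)$, and put $\gamma(p):=\min_{[p,K]}G_+$ for $0\le p<K$. Extend $\lambda$ and $\psi$ to even $C^2$-functions on $\R$ with $\lambda>0$, $\psi\ge0$, $\psi(0)=0$, and $\int_0^K\lambda\,\rd\rho\le\eta\gamma(0)$. Take $a:=\lambda$, $f:=-\lambda\psi$, $G_-:=0$, and a compatible $u^0$ with $0<u_x^0<\eta$. Theorem~\ref{T:low} applies with $0$ in place of $K$. This replacement increases the integrand in \eqref{E} by at most $\eta$ for $p<K$ and does not change it for $p\ge K$. So \eqref{low} and \eqref{minp} give the second inequality with $\ve=(4K+2\ell)\eta$. The first is \eqref{up}. If $u_x$ were bounded, then \eqref{low} and \eqref{minp} would bound both $u$ and its time of existence, contradicting Theorem~\ref{T:loc}.
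\end{proof}

\subsection{Global existence of bounded solutions}

We can now prove the first criterion.

\begin{theorem}\label{T:bdd}
{\rm(a)} Let the data be admissible, let \eqref{S} hold for $|z|\le M$, and let the maximal solution satisfy $|u|\le M$. If $E(\infty)=\infty$, then $u$ is global. If $|u_x^0|\le K$, then $E(\infty)>2M$ suffices.

{\rm(b)} Let $\lambda,\psi,\gamma\in C^2$ and $E(\infty)<\infty$. Then there are $T>0$ and admissible data satisfying \eqref{S}, with $a$, $f$, $G_\pm$ depending on $p$ only, such that $\tau_\infty<T$, $u$ is bounded, and $u_x$ is unbounded.
\end{theorem}

\begin{proof}
Part (a) follows from Theorems~\ref{T:up} and~\ref{T:loc}. For (b), let $K_1>K$ and let $\chi\in C^\infty(\R,[0,1])$ vanish on $(-\infty,(K+K_1)/2]$ and equal $1$ on $[K_1,\infty)$. The functions
\begin{equation}\label{model}
\begin{gathered}
a(p):=\chi(|p|)\lambda(|p|)+\big(1-\chi(|p|)\big)\max_{[K,K_1]}\lambda\,,\\
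f(p):=-\chi(p)a(p)\psi(p)\,,\qquad G_+(p):=\chi(p)\gamma(p)\,,\qquad G_-:=0
\end{gathered}
\end{equation}
are of class $C^2$ and satisfy \eqref{S}. By \eqref{minp}, solutions are bounded from below. We shall find $u^0$ for which $u$ is bounded from above and $\tau_\infty$ is bounded independently of $T$. The assertion then follows from Theorem~\ref{T:loc} for large $T$.

\smallskip
{\bf Case 1: $\gamma\not\equiv0$.} Choose $K_1$ with $\gamma(K_1)>0$ and a compatible $u^0$ with $u^0_x\ge K_1$. Theorem~\ref{T:low} with $K_1$ in place of $K$, together with \eqref{K1}, gives
\begin{equation}\label{life}
u\le u^0(\ell)+4E(\infty)\,,\qquad\tau_\infty\le4\Big(1+\frac1{\gamma(K_1)}\Big)\,\Theta\,,
\end{equation}
and $\Theta\le E(\infty)<\infty$.

\smallskip
{\bf Case 2: $\gamma\equiv0$.} Now $\psi>0$, and $E$ does not depend on $\lambda$. We use \eqref{model} with $\lambda$ replaced by $\lambda+2/\psi$, so that $a\psi>2$ on $[K_1,\infty)$. The boundary values are constant in time, and $u\le\max u^0$ by the maximum principle. Put $C:=2\ell K_1+2E(\infty)$, and choose a compatible increasing $u^0$ with $u^0(\ell)=0$ and $u^0(-\ell)\le-C$. For $Q>K_1$ let
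\[
h(y):=\int_0^y\max\{K_1,v_Q(\xi/2)\}\,\rd\xi\,,\qquad 0\le y\le2\ell\,.
\]
Then $h\le C$ by \eqref{env}. Suppose that $\tau_\infty>C$. On $[0,C]\times[0,2\ell]$ the function $u(t,\ell-y)+h(y)+t-C$ is non-positive for $t=0$, $y=0$, and $y=2\ell$. At a positive maximum we would have $u_t\ge-1$, $u_x=\rho:=h'(y)\ge K_1$, and, as in \eqref{second}, $u_{xx}\le\psi(\rho)/2$. But then $u_t\le-a(\rho)\psi(\rho)/2<-1$. Hence $u(C,\ell-y)\le-h(y)$, and so $u_x(C,\ell)\ge Q$. As $Q$ is arbitrary, this is absurd. Thus $\tau_\infty\le C$.
\end{proof}

We next compare \eqref{crit1} with the Bernstein--Nagumo condition.

\begin{corollary}\label{C:BN}
Condition \eqref{crit1} implies \eqref{BN}. The converse is false in general, but it holds in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma(2\rho)\le c\,\gamma(\rho)$ for some $c\ge1$ and all large $\rho$;
\item[(ii)] $\psi$ is non-decreasing and $\lambda$ is non-increasing.
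\end{itemize}
In particular, let the data be admissible, and suppose for $|z|\le M$ that $\inf a>0$ and $|f|,|G_\pm|\le\psi_0(|p|)$, where $\psi_0$ is positive, continuous, and non-decreasing with $\int^\infty\rho\,\rd\rho/\psi_0(\rho)=\infty$. Then a maximal solution with $|u|\le M$ is global.
\end{corollary}

\begin{proof}
Put $\Psi:=\psi+\gamma/\lambda$ and $D(p):=\sup_qL(p,q)$. By monotone convergence, $E(\infty)=\int_0^\infty\min\{2\ell,D(p)\}\,\rd p$. Since $D$ is non-increasing, $E(\infty)$ is finite if and only if $D$ is integrable near infinity. We have $D(p)\le\int_p^\infty\rd\rho/\Psi(\rho)$ for $p\ge K$, so \eqref{crit1} implies \eqref{BN} by Fubini's theorem. For large $p$, the inequality $D(p)\ge L(p,2p)$ gives
\[
D(p)\ge\frac1c\int_p^{2p}\frac{\rd\rho}{\Psi(\rho)}\quad\text{in case (i)}\,,\qquad D(p)\ge\frac p{\Psi(2p)}\quad\text{in case (ii)}\,.
\]
Integration yields the converse in both cases. On the other hand, let $K=1$, $\lambda(\rho)=e^\rho$, $\psi=0$, and $\gamma(\rho)=\rho^2e^\rho$. Then $\Psi(\rho)=\rho^2$ satisfies \eqref{BN}, but $L(p,q)=(1-e^{p-q})/q^2\le p^{-2}$ for $1\le p\le q$, so $E(\infty)<\infty$. The last assertion follows from (ii) and Theorem~\ref{T:bdd} with $\lambda:=\inf a$, $\psi:=\psi_0/\lambda$, and $\gamma:=\psi_0$.
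\end{proof}

\begin{example}
The sign condition \eqref{sign} cannot simply be deleted from \cite[Theorem 3.1]{GLW}, even for boundary laws that are strictly decreasing in $u_\nu$. Consider
\[
u_t=\frac{u_{xx}}{(1+u_x^2)^{3/2}}\,,\qquad u_t+\arctan u_\nu=\pm2\quad\text{at } x=\pm\ell\,.
\]
Here $f=0$, and $|u|\le|u^0|_{[-\ell,\ell]}+4t$ by the maximum principle. Theorem~\ref{T:low} applies with $K=0$, $\lambda(\rho)=(1+\rho^2)^{-3/2}$, $\psi=0$, and $\gamma=2-\pi/2$. As \eqref{BN} fails, $E(\infty)<\infty$. So every non-decreasing compatible initial value leads to gradient blow-up in finite time.
\end{example}

\subsection{{\it A priori} estimate on the solution}

To bound the solution itself we assume, for some $B>0$ and all $z\in\R$,
\begin{equation}\label{lg}
z\,f(t,x,z,0)\le B(1+z^2)\,,\qquad z\,G_\pm(t,z,p)\le B(1+z^2)\quad\text{for }|p|\le K\,.
\end{equation}
This concerns only small gradients, which \eqref{S} leaves unrestricted.

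\begin{theorem}\label{T:all}
{\rm(a)} Let $\Theta=\infty$. If the data are admissible and satisfy \eqref{S} and \eqref{lg} for all $z\in\R$, then the maximal solution is global.

{\rm(b)} Let $\lambda,\psi,\gamma\in C^2$ and $\Theta<\infty$. Then there are $T>0$ and admissible data satisfying \eqref{S} and \eqref{lg} for all $z\in\R$ such that $\tau_\infty<T$.
\end{theorem}

\begin{proof}
(a) By \eqref{cake} we have $E(\infty)=\infty$, so $E$ has a continuous increasing inverse $E^{-1}:[0,\infty)\to[K,\infty)$. Put
\[
N_0(z):=1+\gamma\Big(E^{-1}\big(2z+2\ell\,|u_x^0|_{[-\ell,\ell]}\big)\Big)\,,\qquad N(z):=N_0(z)+2Bz\,,\qquad z\ge1\,.
\]
By a change of variables, $\Theta=\infty$ means $\int^\infty\rd z/N_0(z)=\infty$. As $N_0$ is non-decreasing, this is equivalent to $\sum_j2^j/N_0(2^j)=\infty$. Then also
\[
\sum_j\frac{2^j}{N(2^j)}\ge\frac12\sum_j\min\Big\{\frac{2^j}{N_0(2^j)}\,,\,\frac1{2B}\Big\}=\infty\,,
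\]
so $\int^\infty\rd z/N(z)=\infty$. Hence the solution of $\mu'=N(\mu)$, $\mu(0)=1+|u^0|_{[-\ell,\ell]}$, exists for all $t\ge0$.

We claim that $|u(t,x)|<\mu(t)$ for $t<\tau_\infty$. Otherwise there is a first time $t_0>0$ at which equality holds at some point $x_0$. By symmetry we may assume $u(t_0,x_0)=\mu(t_0)=:z$. Then $u_t(t_0,x_0)\ge N(z)$ and $\osc_{\Om_{t_0}}u\le2z$. If $|x_0|<\ell$, then $u_t(t_0,x_0)\le f(t_0,x_0,z,0)\le2Bz<N(z)$. If $x_0=\pm\ell$, then Theorem~\ref{T:up} gives
\[
0\le u_\nu(t_0,x_0)\le E^{-1}\big(2z+2\ell\,|u_x^0|_{[-\ell,\ell]}\big)\,.
\]
Using \eqref{lg} if $u_\nu\le K$ and \eqref{S} otherwise, we find $u_t(t_0,x_0)\le\max\{2Bz,N_0(z)-1\}<N(z)$. Both cases are contradictory. So $|u|\le\mu(T)$, and $u$ is global by Theorem~\ref{T:bdd}.

(b) The data \eqref{model} satisfy \eqref{lg}. If $\gamma\not\equiv0$, the bound on $\tau_\infty$ in \eqref{life} applies, since its proof did not use the finiteness of $E(\infty)$. If $\gamma\equiv0$, then $E(\infty)=\Theta<\infty$ and Case 2 of the same proof applies.
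\end{proof}

\begin{example}
Consider equations with $a$ of order $|p|^m$, $|f|$ of order at most $|p|^r$, and $|G_\pm|$ of order at most $|p|^k$, where $m,r\in\R$ and $k\ge0$. Accordingly, let $K=1$ and let $\lambda$, $\psi$, $\gamma$ be positive multiples of $\rho^m$, $\rho^{r-m}$, $\rho^k$. Put $\beta:=\max\{r,k\}-m$. For $p\ge1$ we have $L(p,2p)\ge c\,p^{1-\beta}$, and $L(p,q)\le C\,p^{1-\beta}$ if $\beta>1$. Hence $E(Q)$ is comparable to $\int_1^Qp^{-(\beta-1)_+}\,\rd p$ for large $Q$. In view of \eqref{cake}, the two criteria become
\begin{align*}
\eqref{crit1}\quad&\Longleftrightarrow\quad\max\{r,k\}\le m+2\,,\\
\eqref{crit2}\quad&\Longleftrightarrow\quad k\le1\ \text{ and }\ k+\max\{r,k\}\le m+2\,.
\end{align*}
\end{example}

We close with two comments on the scope of the results. The monotonicity of $\gamma$ is part of the definition of the class. A non-monotone bound on $G_\pm$ may be replaced by its running maximum, and the criteria then remain sufficient. Also, we do not claim that the factor $4$ in Theorem~\ref{T:low} is the smallest possible; its value does not affect \eqref{crit1} or \eqref{crit2}.

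%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Notation and Parabolic H\"older Spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $r_+:=\max\{r,0\}$, $|u|_S:=\sup_S|u|$, and $\osc_Su:=\sup_Su-\inf_Su$. For a compact interval $I$, the usual norm of $C^\beta(I)$ is denoted by $|\cdot|_I^{(\beta)}$. The space $C^{1,2}(\Om_\tau)$ consists of the functions for which $u$, $u_t$, $u_x$, $u_{xx}$ are continuous in $\Om_\tau$. For $\beta\in(0,1)$ and $u:\Om_\tau\to\R$ let
\[
\la u\ra_t^{(\beta)}:=\sup_{x,\ t\ne s}\frac{|u(t,x)-u(s,x)|}{|t-s|^\beta}\,,\qquad\la u\ra_x^{(\beta)}:=\sup_{t,\ x\ne y}\frac{|u(t,x)-u(t,y)|}{|x-y|^\beta}\,.
\]
The spaces $\mC^{\frac\beta2,\beta}(\Om_\tau)$ and $\mC^{1+\frac\beta2,2+\beta}(\Om_\tau)$ are defined by the respective norms
\begin{align*}
|u|^{(\beta)}_{\Om_\tau}&:=|u|_{\Om_\tau}+\la u\ra_t^{(\beta/2)}+\la u\ra_x^{(\beta)}\,,\\
|u|^{(2+\beta)}_{\Om_\tau}&:=|u|_{\Om_\tau}+|u_x|_{\Om_\tau}+\la u_x\ra_t^{((1+\beta)/2)}+|u_t|^{(\beta)}_{\Om_\tau}+|u_{xx}|^{(\beta)}_{\Om_\tau}\,.
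\end{align*}
Their elements are identified with their continuous extensions to $\overline\Om_\tau$. The proof of Theorem~\ref{T:loc} uses the following case of the De Giorgi--Nash estimate.

\begin{proposition}[{\cite[Chapter III, Theorem 10.1]{LSU}}]\label{P:DG}
Let $0<t_0<\tau\le T$ and $S:=(0,\tau)\times(-3\ell,3\ell)$. Let $v\in C(\overline S)$ with $v_x\in L_2(S)$ be a weak solution of $v_t=(Av_x+F)_x$ in $S$, where $A$ and $F$ are measurable and, for some $C\ge1$, we have $C^{-1}\le A\le C$, $|F|\le C$, and $|v|\le C$. Then there are $\delta\in(0,1)$ and $c>0$, depending only on $C$, $\ell$, $t_0$, and $T$, such that $|v|^{(\delta)}_{(t_0,\tau)\times(-\ell,\ell)}\le c$.
\end{proposition}

\end{document}
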